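\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Ising model with random boundary condition]{A short proof of chaotic size-dependence for the Ising model with random boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Enter, Neto\v cn\'y and Schaap proved that the low-temperature 2d Ising model with a symmetric i.i.d.\ boundary condition has almost surely exactly two limit points, the `$+$' and the `$-$' phase, along sparse sequences of squares. We give an elementary proof, in which their multi-scale cluster expansion is replaced by one Peierls estimate and one application of the FKG inequality. The argument also yields the conjectured order $N^{-1/2}$ for the probability of seeing a mixture, and the optimal sparseness condition.
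\end{abstract}

\maketitle

\section{Introduction}

When several phases coexist, the state of a large system is decided at its boundary. For the low-temperature Ising ferromagnet, a constant boundary condition selects one of the pure phases $\mu^+,\mu^-$, and the free boundary condition produces their symmetric mixture. A boundary condition drawn by fair coin tossing is symmetric only in distribution. Newman and Stein \cite{NS92} predicted that it selects a pure phase whose sign keeps changing with the volume. This is one of the simplest examples of \emph{chaotic size-dependence}, the phenomenon behind their theory of metastates for spin glasses \cite{NS97}.

The prediction was confirmed by van Enter, Medved' and Neto\v cn\'y \cite{EMN} when the boundary bonds are much weaker than the bulk ones, and by van Enter, Neto\v cn\'y and Schaap \cite{ENS} for the 2d model with all bonds equal. In the latter case, contours attached to the boundary need not have exponentially small weights. The proof in \cite{ENS} sorts such contours into a hierarchy of scales and performs a cluster expansion on each scale. A further expansion controls the characteristic function of the free energy difference between the phases, and a local limit bound then excludes mixtures. The method is reviewed in \cite{ENS06} and adapted to long-range models in \cite{EEL}. We know of no other proof of the theorem.

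In this paper we prove the theorem without expansions and without estimating the free energy difference. We look instead at the magnetization $m$ of the outermost layer of spins in a square of side $2N+1$, and make two observations.
\begin{enumerate}
\item For all but an exponentially small fraction of boundary conditions, a typical spin configuration has $|m|\ge\frac12$, and the sign of $m$ determines the phase near the origin. A mixture therefore makes the thermal variance of $m$ of order one.
\item By the FKG inequality, the disorder average of this variance is $O(N^{-1/2})$.
\end{enumerate}
Together they show that mixtures have probability $O(N^{-1/2})$. To obtain (1) we never estimate an individual boundary contour. We erase all of them at once and bound only their total length. For this it suffices that the boundary condition contains many neighboring pairs of opposite spins.

The ingredients have well-known precedents. Observation (2) is a boundary version of the way the FKG inequality is used to exclude spin glass behavior in the random field Ising model, by Krzakala, Ricci-Tersenghi and Zdeborov\'a \cite{KRZ} and, closest to our argument, by Chatterjee \cite{Ch}; see \cite{AC} for non-Gaussian fields. Its proof is the usual bound on the total influence of a monotone function on the discrete cube \cite[Chapter 2]{OD}. Contour estimates under mixed and random boundary conditions appear in the work of Higuchi and Yoshida \cite{HY} and Alexander and Yoshida \cite{AY} on Glauber dynamics. Overlapping boundary contours are already glued together in \cite{ENS}, and our reduction of the almost sure statements to a single probability estimate is that of \cite{EMN,ENS}. No result of these papers is used below.

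Sections \ref{sec:setup} and \ref{sec:results} contain the notation and the results. Observation (1) is proven in Sections \ref{sec:geom}--\ref{sec:constrained}. In Section \ref{sec:variance} we prove observation (2) and complete the argument. The Appendix, which the main proof does not need, shows that the results are sharp.

\section{Set-up}\label{sec:setup}

Let $\Omega=\{-1,1\}^{\Z^2}$. A \emph{bond} is a pair $\langle x,y\rangle$ of nearest neighbors. For a finite $V\subset\Z^2$ and $\eta\in\Omega$, the Gibbs measure $\mu_V^\eta$ is concentrated on the configurations equal to $\eta$ outside $V$, and gives them probabilities proportional to $\exp[-H_V^\eta(\sigma)]$, where
\[
H_V^\eta(\sigma)=-\beta\sum_{\langle x,y\rangle\subset V}(\sigma_x\sigma_y-1)
-\beta\sum_{\substack{\langle x,y\rangle\\ x\in V,\ y\notin V}}\sigma_x\eta_y .
\]
We write $\mu_V^\pm$ when $\eta\equiv\pm1$. The squares are $\Lambda(N)=\{x:\|x\|\le N\}$, with $\|x\|=\max\{|x_1|,|x_2|\}$.

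For finite $X\subset\Z^2$, let $\|\mu-\nu\|_X$ be the supremum of $|\mu(f)-\nu(f)|$ over the functions $|f|\le1$ that depend only on the spins in $X$. These seminorms generate the weak topology, in which the set $M(\Omega)$ of probability measures on $\Omega$ is compact.

We use three textbook facts about the Ising model; see \cite[Chapter 3]{FV}.
\begin{enumerate}
\item[(F1)] \emph{The FKG inequality} \cite{FKG}. Under any $\mu_V^\eta$, two increasing functions have a non-negative covariance.
\item[(F2)] \emph{The pure phases.} The measures $\mu_V^\pm$ converge weakly as $V\uparrow\Z^2$, and the limits $\mu^\pm$ do not depend on the sequence of finite volumes. Equivalently, for every finite $X$,
\[
\delta_X(r):=\max_\pm\ \sup_{V\supset\Lambda(r)}\|\mu_V^\pm-\mu^\pm\|_X\longrightarrow0\qquad(r\to\infty).
\]
\item[(F3)] \emph{The Peierls bound.} One has $\mu^\pm\{\sigma_0=\mp1\}\le\sum_{l\ge4}l\,3^le^{-2\beta l}$.
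\end{enumerate}
Throughout the paper we assume $\beta\ge\beta_0:=300$, a value we have not tried to optimize. The sum in (F3) is then smaller than $\frac14e^{-4\beta}$.

\section{Results}\label{sec:results}

Under $\PP$, with expectation $\EE$, the spins $\eta_x$, $x\in\Z^2$, are independent and equal to $\pm1$ with probability $\frac12$ each.

\begin{theorem}\label{thm:main}
Let $\beta\ge\beta_0$, and let $(k_N)$ be positive integers with $\sum_Nk_N^{-1/2}<\infty$. Then, $\PP$-a.s., the set of weak limit points of $(\mu^\eta_{\Lambda(k_N)})_{N\ge1}$ equals $\{\mu^+,\mu^-\}$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{ENS} (Theorem 3.1 there), which assumes $k_N\ge N^{2+\omega}$ and $\beta\ge\beta_1(\omega)$ for some $\omega>0$. For strictly increasing sequences our summability condition is also necessary; see the Appendix.
\end{remark}

We also recover the theorem of \cite{ENS} on empirical frequencies along the full sequence of squares. Here $B^0$ is the weak interior of $B$ and $\bar B$ its weak closure.

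\begin{theorem}\label{thm:freq}
Let $\beta\ge\beta_0$ and $B\subset M(\Omega)$. Then, $\PP$-a.s.,
\[
\lim_{N\to\infty}\frac1N\,\#\{k\le N:\mu^\eta_{\Lambda(k)}\in B\}=
\begin{cases}
0&\text{if }\mu^+,\mu^-\notin\bar B,\\
\frac12&\text{if }\mu^\pm\in B^0\text{ and }\mu^\mp\notin\bar B,\\
1&\text{if }\mu^+,\mu^-\in B^0.
\end{cases}
\]
\end{theorem}

The two theorems rest on an estimate for the distance to the nearer pure phase,
\[
d_X(\mu)=\min\{\|\mu-\mu^+\|_X,\ \|\mu-\mu^-\|_X\}.
\]

\begin{proposition}\label{prop:key}
For $\beta\ge\beta_0$, $\varepsilon>0$ and any finite $X\subset\Z^2$,
\[
\limsup_{N\to\infty}\,N^{1/2}\,\PP\{d_X(\mu^\eta_{\Lambda(N)})\ge\varepsilon\}\le\frac9\varepsilon .
\]
\end{proposition}

\begin{remark}
The corresponding bound in \cite{ENS} is $O(N^{-1/2+\alpha})$, for $\beta$ large depending on $\alpha>0$. The order $N^{-1/2}$ is conjectured there.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
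Note that $k_N\to\infty$. By Proposition \ref{prop:key} and the Borel--Cantelli lemma, almost surely $d_{\Lambda(r)}(\mu^\eta_{\Lambda(k_N)})\to0$ for every $r$. Any limit point then agrees with $\mu^+$ or with $\mu^-$ on each $\Lambda(r)$. One of the two signs occurs for infinitely many $r$, so the limit point is $\mu^+$ or $\mu^-$.

By symmetry, the event that the expectation $\mu^\eta_{\Lambda(k)}(\sigma_0)$ is non-negative has probability at least $\frac12$. It depends only on the $\eta_y$ with $\|y\|=k+1$, so these events are independent for distinct $k$. Almost surely, they occur for infinitely many of the $k_N$. By compactness there is then a limit point $\mu$ with $\mu(\sigma_0)\ge0$. By (F3) it is not $\mu^-$, so it is $\mu^+$. The same argument applies with the signs reversed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freq}]
For $r\ge2$, the two balls $U_r^\pm=\{\mu:\|\mu-\mu^\pm\|_{\Lambda(r)}<1/r\}$ are disjoint by (F3). For either sign, the events $\{\mu^\eta_{\Lambda(k)}\in U_r^\pm\}$, $k\ge r$, are independent, and their probabilities tend to $\frac12$ by Proposition \ref{prop:key} and symmetry. By the strong law of large numbers, each ball is almost surely visited with frequency $\frac12$. For large $r$, the ball $U_r^\pm$ lies in $B$ if $\mu^\pm\in B^0$, and misses $B$ if $\mu^\pm\notin\bar B$.
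\end{proof}

\section{Geometry of the boundary contours}\label{sec:geom}

In Sections \ref{sec:geom}--\ref{sec:variance} we fix $\Lambda=\Lambda(N)$ with $N\ge100$, and regard $\mu^\eta_\Lambda$ as a measure on $\{-1,1\}^\Lambda$. Let $S$ be the set of sites outside $\Lambda$ that have a neighbor in $\Lambda$, and let
\[
n=|S|=8N+4 .
\]
Each $y\in S$ has exactly one neighbor $\hat y\in\Lambda$. If $\Delta(\sigma)$ denotes the set of \emph{broken} bonds, that is, bonds $\langle x,x'\rangle\subset\Lambda$ with $\sigma_x\ne\sigma_{x'}$, then
\begin{equation}\label{eq:H}
H^\eta_\Lambda(\sigma)=2\beta|\Delta(\sigma)|-\beta\sum_{y\in S}\eta_y\sigma_{\hat y}.
\end{equation}
The \emph{boundary magnetization} is
\[
m(\sigma)=\frac1n\sum_{y\in S}\sigma_{\hat y}.
\]
For $1\le j\le N$, the \emph{ring} $R_j$ is the cycle formed by the $8j$ sites with $\|x\|=j$ and the $8j$ bonds between them. A \emph{plaquette} is a unit square with its four corners in $\Lambda$.

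As usual, we draw a broken bond as the dual bond crossing it, and connected components of $\Delta(\sigma)$ refer to this picture. The duals of the bonds $\langle\hat y,y\rangle$ form a closed curve $\partial\Lambda$ of length $n$. The dual of a bond in $\Lambda$ touches $\partial\Lambda$ if and only if the bond belongs to $R_N$.

Let $\Gamma(\sigma)$ be the union of the components of $\Delta(\sigma)$ that touch $\partial\Lambda$. Every plaquette has an even number of broken sides, and either all or none of them belong to $\Gamma(\sigma)$. So every plaquette, and hence every cycle in $\Lambda$, contains an even number of bonds of $\Gamma(\sigma)$. It follows that $\Gamma(\sigma)$ is the set of broken bonds of exactly two configurations, which are opposite to each other. Since $\Gamma(\sigma)$ contains all broken bonds of $R_N$, one of the two agrees with $\sigma$ on $R_N$.

\begin{definition}
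The \emph{skeleton} $T(\sigma)$ of $\sigma$ is the configuration $\tau$ such that $\Delta(\tau)=\Gamma(\sigma)$ and $\tau=\sigma$ on $R_N$. Its \emph{length} $L(\tau)$ is the number of bonds of $\Delta(\tau)$ that are not in $R_N$. A skeleton is \emph{short} if $L(\tau)\le1.9N$, and \emph{long} otherwise.
\end{definition}

In words, the skeleton is obtained by erasing all bulk contours. Note that $m(\sigma)=m(T(\sigma))$. The contours of a short skeleton are not long enough to cross the square, and this ties the center to the boundary.

\begin{lemma}\label{lem:geom}
Let $\tau$ be a short skeleton, with spin $\tau_0$ at the origin. Then
\begin{enumerate}
\item[i)] $\tau$ is constant on $\Lambda(j)$ for some $j$ with $N/20-1\le j<N$;
\item[ii)] $\tau_0\,m(\tau)\ge\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, broken means broken in $\tau$.

i) A ring with a broken bond has at least two. Since $2(N-1)>1.9N$, one of $R_1,\dots,R_{N-1}$ has none. Let $R_j$ be the outermost of those that have none. The rings $R_{j+1},\dots,R_{N-1}$ contain at least $2(N-1-j)$ broken bonds. Thus $2(N-1-j)\le1.9N$, that is, $j\ge N/20-1$. Every component of $\Delta(\tau)$ touches $\partial\Lambda$, and none crosses $R_j$. Hence no bond in $\Lambda(j)$ is broken.

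ii) The number of broken bonds not in $R_{j+1},\dots,R_N$ is at most
\[
1.9N-2(N-1-j)<2j+1 .
\]
The $2j+1$ rows of $\Lambda$ that meet $\Lambda(j)$ contain no bond of these rings. So one of these rows has no broken bond, and $\tau\equiv\tau_0$ on it. In the same way we find a column on which $\tau\equiv\tau_0$.

Suppose that $\tau_{\hat y}=-\tau_0$ and that $\hat y$ is not a corner of $\Lambda$. Walk from $\hat y$, perpendicularly to its side of $\Lambda$, up to the chosen column (for a vertical side) or the chosen row (for a horizontal side). This segment contains a broken bond, and it contains no bond of $R_N$. Different segments have no bond in common. The corners account for eight values of $y$, so
\[
\#\{y\in S:\tau_{\hat y}=-\tau_0\}\le1.9N+8\le\frac n4 ,
\]
which is the claim.
\end{proof}

\section{Absence of long skeletons}\label{sec:long}

The trivial bound $n\approx8N$ on the boundary sum in \eqref{eq:H} is too weak to exclude long skeletons. However, the system can profit from two adjacent opposite boundary spins only by breaking a bond of $R_N$, and this costs as much as it gains.

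\begin{definition}
A \emph{dipole} is a bond $\langle y,z\rangle\subset S$ with $\eta_y\ne\eta_z$. The boundary condition $\eta$ is \emph{screened} if $S$ contains at least $2.2N+2$ dipoles, no two of which share a site.
\end{definition}

\begin{lemma}\label{lem:screened}
There is an absolute constant $c>0$ such that $\PP\{\eta\text{ is not screened}\}\le e^{-cN}$.
\end{lemma}

\begin{proof}
Each of the four sides of $S$ contains $\lfloor(2N+1)/4\rfloor\ge(N-1)/2$ disjoint blocks of four consecutive sites. Fix $2N-2$ of these blocks. A block contains a dipole with probability $\frac78$, and two disjoint dipoles with probability $\frac14$. The maximal numbers of disjoint dipoles in the blocks are therefore independent variables with values in $\{0,1,2\}$ and mean $\frac98$. Their sum has mean $2.25(N-1)$, which exceeds $2.2N+2$ by at least $N/200$. Hoeffding's inequality gives the claim.
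\end{proof}

\begin{proposition}\label{prop:peierls}
If $\eta$ is screened, then $\mu^\eta_\Lambda\{T(\sigma)\text{ is long}\}\le e^{-N}$.
\end{proposition}

\begin{proof}
Fix a long skeleton $\tau$ of length $L$, and let $K$ be the number of its broken bonds in $R_N$. If $\langle y,z\rangle$ is a dipole, then $\langle\hat y,\hat z\rangle$ is a bond of $R_N$ and
\[
\eta_y\tau_{\hat y}+\eta_z\tau_{\hat z}\le2\cdot\mathbf 1_{\{\tau_{\hat y}\ne\tau_{\hat z}\}} .
\]
Distinct dipoles give distinct bonds of $R_N$. The disjoint dipoles leave at most $n-2(2.2N+2)=3.6N$ sites of $S$ uncovered, so
\begin{equation}\label{eq:screen}
\sum_{y\in S}\eta_y\tau_{\hat y}\le3.6N+2K .
\end{equation}

Choose $a\in\{-1,1\}$ with $a\sum_{y\in S}\eta_y\ge0$, and consider the injective map $\sigma\mapsto\sigma'$ given by $\sigma'_x=a\tau_x\sigma_x$. If $T(\sigma)=\tau$, then $\Delta(\sigma')=\Delta(\sigma)\setminus\Delta(\tau)$, and $\sigma'\equiv a$ on $R_N$. By \eqref{eq:H} and \eqref{eq:screen},
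\begin{align*}
H^\eta_\Lambda(\sigma)-H^\eta_\Lambda(\sigma')
&=2\beta(K+L)-\beta\sum_{y\in S}\eta_y\tau_{\hat y}+\beta a\sum_{y\in S}\eta_y\\
&\ge\beta(2L-3.6N)\ \ge\ \beta L/10,
\end{align*}
where the last step uses $L>1.9N$. Hence
\[
\mu^\eta_\Lambda\{T(\sigma)=\tau\}\le e^{-\beta L/10}\le e^{-30L}.
\]

It remains to count the skeletons of length $L>1.9N$. The set of dual bonds $\Delta(\tau)\cup\partial\Lambda$ determines $\tau$ up to a sign. It is connected, and has at most $L+8N+n\le10L$ elements. A connected graph can be traversed from any vertex by a walk that uses each edge twice. After adding back-and-forth steps if necessary, our set is thus the trace of a walk of $20L$ steps from a fixed corner of $\partial\Lambda$. So there are at most $2\cdot4^{20L}\le2e^{28L}$ skeletons of length $L$, and
\[
\mu^\eta_\Lambda\{T(\sigma)\text{ is long}\}\le\sum_{L>1.9N}2e^{-2L}\le e^{-N}.\qedhere
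\]
\end{proof}

\begin{remark}
An interface, that is, a dual path of broken bonds joining opposite sides of $\partial\Lambda$, forces $L(T(\sigma))\ge2N-1$. By Lemma \ref{lem:screened}, Proposition \ref{prop:peierls} and the Borel--Cantelli lemma, the Gibbs probability of seeing an interface is almost surely at most $e^{-N}$ for all large $N$. This recovers \cite[Theorem 4.1]{ENS}.
\end{remark}

\section{The Gibbs measure constrained to a short skeleton}\label{sec:constrained}

Once the skeleton is fixed, the remaining spins no longer feel $\eta$. Put $r_N=\lfloor N/20\rfloor-2$, and write $\mu^{\tau_0}$ for $\mu^\pm$ when $\tau_0=\pm1$.

\begin{lemma}\label{lem:constrained}
For every $\eta$, every short skeleton $\tau$ and every $X\subset\Lambda(r_N)$,
\[
\bigl\|\mu^\eta_\Lambda(\,\cdot\mid T(\sigma)=\tau)-\mu^{\tau_0}\bigr\|_X\le\delta_X(r_N).
\]
\end{lemma}

\begin{proof}
Let $G$ be the subgraph of $\Lambda$ formed by $R_N$ and by all plaquettes that have a side in $\Delta(\tau)$. It is connected, because every component of $\Delta(\tau)$ touches $\partial\Lambda$. We claim that
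\[
T(\sigma)=\tau\quad\Longleftrightarrow\quad\sigma=\tau\text{ on the sites of }G .
\]
Indeed, the bonds of $G$ are exactly those whose duals touch $\Delta(\tau)\cup\partial\Lambda$. So $\Gamma(\sigma)=\Delta(\tau)$ if and only if $\sigma$ and $\tau$ have the same broken bonds in $G$. As $G$ is connected, this means that $\sigma=\tau$ on $G$ or $\sigma=-\tau$ on $G$. The requirement $\sigma=\tau$ on $R_N$ selects the first case.

Let $V$ be the set of sites of $\Lambda$ that are not in $G$. By the claim, the conditional law of the spins in $V$ is the Gibbs measure in $V$ with boundary condition $\tau$. No bond with an endpoint in $V$ is broken in $\tau$. Therefore the change of variables $\sigma_x\mapsto\tau_0\tau_x\sigma_x$ turns this law into the Gibbs measure in $V$ with the constant boundary condition $\tau_0$.

By Lemma \ref{lem:geom}\,i), $\tau\equiv\tau_0$ on $\Lambda(r_N+1)$. Hence $V\supset\Lambda(r_N)$, and the change of variables does not affect the spins in $X$. The bound now follows from the definition of $\delta_X$.
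\end{proof}

\section{Fluctuations of the boundary magnetization}\label{sec:variance}

We write $\Var^\eta$ and $\Cov^\eta$ for the variance and the covariance under $\mu^\eta_\Lambda$. The next lemma holds for every $\beta>0$.

\begin{lemma}\label{lem:variance}
With $t=\tanh2\beta$, one has $\displaystyle\EE\Var^\eta(m)\le\frac4{t\sqrt n}$.
\end{lemma}

\begin{proof}
Let $g(\eta)=\mu^\eta_\Lambda(m)$, and let $\eta^y$ be $\eta$ with the spin at $y\in S$ reversed. This reversal multiplies the Boltzmann weight by $\exp(-2\beta\eta_y\sigma_{\hat y})=(1-t\eta_y\sigma_{\hat y})\cosh2\beta$. Thus
\[
g(\eta^y)=\frac{\mu^\eta_\Lambda(m)-t\eta_y\,\mu^\eta_\Lambda(m\sigma_{\hat y})}{1-t\eta_y\,\mu^\eta_\Lambda(\sigma_{\hat y})},
\]
and so
\[
\eta_y\,[g(\eta)-g(\eta^y)]
=\frac{t\,\Cov^\eta(m,\sigma_{\hat y})}{1-t\eta_y\,\mu^\eta_\Lambda(\sigma_{\hat y})}
\ge\frac t2\,\Cov^\eta(m,\sigma_{\hat y}).
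\]
Here we used that the denominator lies in $(0,2)$ and that the covariance is non-negative by (F1). Since $\eta^y$ has the same law as $\eta$, the left-hand side has mean $2\,\EE[\eta_y\,g(\eta)]$. Summing over $y\in S$ and using $|g|\le1$, we get
\[
\frac{tn}4\,\EE\Var^\eta(m)\le\EE\Bigl[g(\eta)\sum_{y\in S}\eta_y\Bigr]
\le\EE\Bigl|\sum_{y\in S}\eta_y\Bigr|\le\sqrt n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $N$ so large that $X\subset\Lambda(r_N)$, and let $\eta$ be screened. Let $A_\pm$ be the event that the skeleton is short and equals $\pm1$ at the origin, and put $p_\pm=\mu^\eta_\Lambda(A_\pm)$. By Lemma \ref{lem:geom}\,ii), $m\ge\frac12$ on $A_+$ and $m\le-\frac12$ on $A_-$. Hence
\[
\Var^\eta(m)=\frac12\sum_{\sigma,\sigma'}\mu^\eta_\Lambda(\sigma)\,\mu^\eta_\Lambda(\sigma')\,[m(\sigma)-m(\sigma')]^2\ge p_+p_- .
\]
Choose the sign $s$ so that $p_s\ge p_{-s}$. Proposition \ref{prop:peierls} gives $p_++p_-\ge1-e^{-N}$. So $p_s\ge\frac13$, and therefore $p_{-s}\le3\Var^\eta(m)$. We decompose $\mu^\eta_\Lambda$ according to the skeleton and apply Lemma \ref{lem:constrained} on $A_s$. This yields
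\[
\|\mu^\eta_\Lambda-\mu^s\|_X\le\delta_X(r_N)+2(1-p_s)\le6\Var^\eta(m)+\varepsilon_N,
\]
where $\varepsilon_N=\delta_X(r_N)+2e^{-N}$ does not depend on $\eta$ and tends to zero by (F2). Once $\varepsilon_N<\varepsilon$, Lemmas \ref{lem:screened} and \ref{lem:variance} and Markov's inequality give
\[
\PP\{d_X(\mu^\eta_\Lambda)\ge\varepsilon\}\le e^{-cN}+\frac{24}{(\varepsilon-\varepsilon_N)\,t\,\sqrt{8N+4}} .
\]
Since $24/(t\sqrt8)<9$, the proposition follows.
\end{proof}

\section{Concluding remarks and open questions}

The proof is short because it tolerates a positive fraction of the boundary being in the wrong phase. Atypical stretches of $\eta$, which are responsible for the hierarchy of scales in \cite{ENS}, never have to be located. On the other hand, we do not obtain the expansion of the free energy constructed there.

Theorems \ref{thm:main} and \ref{thm:freq} remain true if the boundary coupling is multiplied by $\lambda$ with $0<|\lambda|\le1$, which includes the 2d case of \cite{EMN}. Indeed, one may take $\lambda>0$ by symmetry. Then \eqref{eq:screen} still holds with its left-hand side multiplied by $\lambda$, and Lemma \ref{lem:variance} holds with $t=\tanh2\lambda\beta$.

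Lemma \ref{lem:variance} uses neither planarity nor low temperature. An extension to all subcritical temperatures, or to higher dimensions, would therefore only require a substitute for Sections \ref{sec:geom}--\ref{sec:constrained}. Finally, the Appendix shows that some mixture is almost surely a limit point along the full sequence of squares. We do not settle the conjecture of \cite{ENS} that every mixture is.

\appendix

\section{A matching lower bound}

We use Harper's vertex-isoperimetric theorem \cite{Ha}: if $A\subset\{-1,1\}^n$ has at least $\sum_{i\le r}\binom ni$ elements, then at least $\sum_{i\le r+1}\binom ni$ points lie within Hamming distance one of $A$.

\begin{proposition}
Let $\beta\ge\beta_0$ and $\varepsilon_0=\frac14e^{-4\beta}$. For every $N\ge1$,
\begin{equation}\label{eq:lower}
\PP\{d_{\{0\}}(\mu^\eta_{\Lambda(N)})\ge\varepsilon_0\}\ge(16N+8)^{-1/2}.
\end{equation}
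Consequently, if $(k_N)$ is strictly increasing and $\sum_Nk_N^{-1/2}=\infty$, then $(\mu^\eta_{\Lambda(k_N)})$ has $\PP$-a.s.\ a limit point that is a non-trivial mixture of $\mu^+$ and $\mu^-$.
\end{proposition}

\begin{proof}
Regard $\eta$ as a point of $\{-1,1\}^S$. The number $n=|S|$ is even, and $b:=2^{-n}\binom n{n/2}\ge(2n)^{-1/2}$. By symmetry, each of the sets
\[
C_\pm=\bigl\{\eta:\ \mu^\eta_{\Lambda(N)}\{\sigma_0=\pm1\}\ge\tfrac12\bigr\}
\]
has probability at least $\frac12$. By Harper's theorem with $r=n/2-1$, the neighborhood of radius one of each set has probability at least $(1+b)/2$. So with probability at least $b$, $\eta$ is within distance one of both $C_+$ and $C_-$.

Reversing one boundary spin changes the probability of any configuration in $\Lambda(N)$ by a factor between $e^{-4\beta}$ and $e^{4\beta}$. For the above $\eta$, both values of $\sigma_0$ thus have probability at least $2\varepsilon_0$. Comparison with (F3) proves \eqref{eq:lower}.

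The events in \eqref{eq:lower} are independent for distinct $N$. The second Borel--Cantelli lemma and compactness give almost surely a limit point $\mu$ with $d_{\{0\}}(\mu)\ge\varepsilon_0$. Every limit point is a Gibbs measure, and every Gibbs measure of the 2d Ising model is a convex combination of $\mu^+$ and $\mu^-$ \cite{Ai,Hi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} M.~Aizenman, Translation invariance and instability of phase coexistence in the two-dimensional Ising system, \emph{Comm. Math. Phys.} \textbf{73} (1980), 83--94.

\bibitem{AY} K.~S.~Alexander and N.~Yoshida, The spectral gap of the 2-D stochastic Ising model with mixed boundary conditions, \emph{J. Stat. Phys.} \textbf{104} (2001), 89--109; arXiv:math/0008201.

\bibitem{AC} A.~Auffinger and W.-K.~Chen, Universality of chaos and ultrametricity in mixed $p$-spin models, arXiv:1410.8123.

\bibitem{Ch} S.~Chatterjee, Absence of replica symmetry breaking in the random field Ising model, \emph{Comm. Math. Phys.} \textbf{337} (2015), 93--102; arXiv:1404.7178.

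\bibitem{EEL} E.~O.~Endo, A.~C.~D.~van Enter and A.~Le Ny, On long range Ising models with random boundary conditions, arXiv:2405.08374.

\bibitem{EMN} A.~C.~D.~van Enter, I.~Medved' and K.~Neto\v cn\'y, Chaotic size dependence in the Ising model with random boundary conditions, \emph{Markov Process. Related Fields} \textbf{8} (2002), 479--508; arXiv:math-ph/0108011.

\bibitem{ENS} A.~C.~D.~van Enter, K.~Neto\v cn\'y and H.~G.~Schaap, On the Ising model with random boundary condition, \emph{J. Stat. Phys.} \textbf{118} (2005), 997--1056; arXiv:math-ph/0408024.

\bibitem{ENS06} A.~C.~D.~van Enter, K.~Neto\v cn\'y and H.~G.~Schaap, Incoherent boundary conditions and metastates, in \emph{Dynamics \& Stochastics}, IMS Lecture Notes Monogr. Ser. \textbf{48} (2006), 144--153.

\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} \textbf{22} (1971), 89--103.

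\bibitem{FV} S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems: A Concrete Mathematical Introduction}, Cambridge University Press, 2017.

\bibitem{Ha} L.~H.~Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} \textbf{1} (1966), 385--393.

\bibitem{Hi} Y.~Higuchi, On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model, in \emph{Random Fields (Esztergom, 1979)}, North-Holland, 1981, 517--534.

\bibitem{HY} Y.~Higuchi and N.~Yoshida, Slow relaxation of 2-D stochastic Ising models with random and non-random boundary conditions, in \emph{New Trends in Stochastic Analysis (Charingworth, 1994)}, World Scientific, 1997, 153--167.

\bibitem{KRZ} F.~Krzakala, F.~Ricci-Tersenghi and L.~Zdeborov\'a, Elusive spin-glass phase in the random field Ising model, \emph{Phys. Rev. Lett.} \textbf{104} (2010), 207208.

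\bibitem{NS92} C.~M.~Newman and D.~L.~Stein, Multiple states and thermodynamic limits in short-ranged Ising spin-glass models, \emph{Phys. Rev. B} \textbf{46} (1992), 973--982.

\bibitem{NS97} C.~M.~Newman and D.~L.~Stein, Metastate approach to thermodynamic chaos, \emph{Phys. Rev. E} \textbf{55} (1997), 5194--5211.

\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
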